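\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introQ}[introthm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sym}{sym}
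\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coDer}{coDer}

\title{Kapranov $L_\infty[1]$ algebras and the Lie algebra of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandiera, Seol, Sti\'enon and Xu attached to a DG Lie algebroid an $L_\infty[1]$ algebra over the DG algebra $R$ of functions on its base. They proved that it is linearizable over $R$ exactly when the Atiyah class vanishes, and that it is always linearizable over the ground field $\KK$. We derive this theorem by a short argument from the classical Poincar\'e--Birkhoff--Witt theorem. The brackets do not change when the algebroid is replaced by its DG Lie algebra of sections, viewed as an algebroid over a point. There the zero product is a connection compatible with the differential, and it yields the $\KK$-linearization by an explicit formula. No linearization criterion is needed. The lemma we use also proves the criterion of these authors in a few lines.
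\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kapranov's work on Rozansky--Witten invariants \cite{Kap} produced an $L_\infty[1]$ algebra on the Dolbeault complex of the tangent bundle of a K\"ahler manifold $X$. Its binary bracket represents the Atiyah class, and its brackets of arity at least two are multilinear over $\Omega_X^{0,\bullet}$. Bandiera \cite{B1,B2} showed that it is nevertheless homotopy abelian over $\mathbb{C}$. Similar algebras were constructed for Lie pairs \cite{LSX} and for DG manifolds \cite{MSX,SSX}, and it was asked in \cite{SSX} whether the latter are homotopy abelian too.

Bandiera, Seol, Sti\'enon and Xu \cite{BSSX} settled this for all DG Lie algebroids. They work with $L_\infty[1]$ $R$-algebras, in which the higher brackets and the morphisms are multilinear over a DG commutative algebra $R$. Such an algebra is $R$-linearizable if it is isomorphic to one whose higher brackets vanish. They first establish a criterion for this, known for $R=\KK$ from \cite{B2}.

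\begin{introthm}[\cite{BSSX}; Theorem~\ref{thm:criterion}]\label{A}
An $L_\infty[1]$ $R$-algebra $V$ is $R$-linearizable if and only if the evaluation map $\ev_1\colon\coDer_R(S_R(V))\to V$ has a right inverse in the category of DG $R$-modules.
\end{introthm}

Their main theorem is the following.

\begin{introthm}[\cite{BSSX}; Theorems~\ref{thm:construction}, \ref{thm:overR} and \ref{thm:overK}]\label{B}
Let $\cL$ be a DG Lie algebroid over a DG manifold $(\cM,Q)$, and put $R=(C^\infty(\cM),Q)$ and $L=\Gamma(\cL)$.
\begin{enumerate}
\item For each torsion-free connection $\nabla$, transporting the differential of $\cU(L)$ through $\pbw^\nabla\colon S_R(L)\to\cU(L)$ makes the DG $R$-module $L$ an $L_\infty[1]$ $R$-algebra with binary bracket $-\At^\nabla$. Its isomorphism class does not depend on $\nabla$.
\item This algebra is $R$-linearizable if and only if the Atiyah class $[\At^\nabla]$ vanishes.
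\item It is always $\KK$-linearizable, and hence homotopy abelian over $\KK$.
\end{enumerate}
\end{introthm}

In \cite{BSSX} each part has its own argument. Part (i) uses the $R$-coalgebra structure of $\cU(L)$ and a PBW theorem adapted from \cite{LS}. Part (ii) uses a recursion from \cite{SSX} for the failure of $\pbw^\nabla$ to be a cochain map. Part (iii) combines a splitting by right multiplications, a change of base ring, and Theorem~\ref{A}, which is proved by removing the brackets one arity at a time. Seol and Wang \cite{SW} have since replaced this last step by an explicit recursion, which they verify by computing Taylor coefficients. This suggests:

\begin{introQ}\label{Q}
Can Theorem~\ref{B} be read off from the construction of the brackets, without a linearization criterion?
\end{introQ}

We show that it can. Let $\fg$ be $L$ regarded only as a DG Lie algebra over $\KK$. The recursion defining $\pbw^\nabla$ makes sense for \emph{any} bilinear product $\nabla$ on $\fg$, and gives a coalgebra isomorphism $\Psi^\nabla\colon S_\KK(\fg)\to U(\fg)$. Each product thus defines an $L_\infty[1]$ algebra. These algebras are all isomorphic, and they are abelian when the product is a cochain map. When $\nabla$ is a connection on $L$, a commutative square identifies the brackets with those of Theorem~\ref{B}. This gives (i) and the substantial half of (ii). Part (iii) holds because the zero product is a cochain map, and the linearizing isomorphism is
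\[ (\Psi^0)^{-1}\circ\Psi^\nabla, \]
where $\Psi^0$ is the usual symmetrization map.

The proof uses neither Theorem~\ref{A}, nor the recursion from \cite{SSX}, nor a coproduct on $\cU(L)$. Its one substantial input is the PBW theorem for graded Lie algebras over a field, from which we also deduce the version for algebroids. It applies to every DG Lie--Rinehart algebra that is projective as a graded module. We include Theorem~\ref{A} because it follows at once from the same lemma. We do not revisit the applications to Lie pairs given in \cite{BSSX}.

The closest precursor of our argument is \cite{B1}. It treats pre-Lie products, which correspond to flat torsion-free connections, by comparing symmetrization with the PBW isomorphism of Oudom and Guin \cite{OG}. We extend this comparison to arbitrary connections. Lie algebras with an arbitrary bilinear product, and the recursion \eqref{eq:kappa} on their tensor algebras, go back to Gavrilov \cite{G}; in the ungraded case, the comparison with symmetrization is essentially his $\beta$-map (see \cite{AEMM}). That a DG Lie algebra has zero Atiyah class is noted as an example in \cite{BSSX}. The closed formula \eqref{eq:closed} in our proof of Theorem~\ref{A} appears in \cite[Remark~1.6]{SW}, and we only shorten its verification.

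\section{\texorpdfstring{$L_\infty[1]$}{L-infinity[1]} algebras over a DG commutative algebra}

Let $\KK$ be a field of characteristic zero and $R$ a unital DG commutative $\KK$-algebra. Linearity, symmetry and commutators are meant in the graded sense, and $\pm$ denotes a Koszul sign. We write $d$ for the differential of a DG module and for its extensions by the Leibniz rule, and $\partial$ for the induced differential on multilinear maps.

\subsection{Basic notions}

For a DG $R$-module $V$, the symmetric algebra $S_R(V)$ and the tensor algebra $T_R(V)$ are DG $R$-coalgebras, whose coproducts are the algebra morphisms for which $V$ is primitive. Let $\pr\colon S_R(V)\to V$ be the projection. The \emph{Taylor coefficients} of a map $\phi$ between symmetric algebras are the restrictions of $\pr\circ\,\phi$ to the symmetric powers.

An $L_\infty[1]$ $\KK$-algebra structure on $V$ is a degree one coderivation $\delta$ of $S_\KK(V)$ with $\delta^2=0$ and $\delta(1)=0$. Its Taylor coefficients $q_n$ are the brackets. Morphisms are the DG coalgebra morphisms preserving $1$, and a morphism is invertible if its linear part is; see \cite{M}.

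\begin{definition}[\cite{BSSX}]
An \emph{$L_\infty[1]$ $R$-algebra} is a DG $R$-module $V$ with an $L_\infty[1]$ $\KK$-algebra structure such that $q_1=d$ and $q_n$ is $R$-multilinear for $n\ge2$. Morphisms are required to have $R$-multilinear Taylor coefficients. The algebra is \emph{abelian} if $q_n=0$ for $n\geq 2$, and \emph{$R$-linearizable} if it is isomorphic to an abelian one.
\end{definition}

After composing with a strict isomorphism, a linearization can be taken to have linear part $\id_V$.

The usual formulas that recover $\delta$ and morphisms from their Taylor coefficients descend to symmetric powers over $R$. Thus an $L_\infty[1]$ $R$-algebra gives a DG $R$-coalgebra $(S_R(V),\delta)$, and morphisms correspond to morphisms of DG $R$-coalgebras preserving $1$. (As over a field, such a morphism $F$ is the convolution exponential of $\pr\circ F$.) We need this description only in Section~\ref{sec:criterion}.

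\subsection{Coalgebra morphisms from coderivations}

We extend $R$-linear endomorphisms of $V$ to $T_R(V)$ as derivations. These extensions are coderivations, and so are the operators $\lambda_x(t)=x\otimes t$ for $x\in V$. The symmetrization
\[ \sym\colon S_R(V)\to T_R(V),\qquad x_1\odot\cdots\odot x_n\mapsto\frac1{n!}\sum_{\tau\in S_n}\pm\,x_{\tau(1)}\otimes\cdots\otimes x_{\tau(n)}, \]
is a morphism of DG $R$-coalgebras.

\begin{lemma}\label{lem:kappa}
Let $(C,\delta)$ be a DG $R$-coalgebra with a group-like element $1$ such that $\delta(1)=0$. Let $\sigma\colon V\to\coDer_R(C)$ and $\nabla\colon V\to\End_R(V)$ be $R$-linear maps of degree zero. Define an $R$-linear map $\kappa\colon T_R(V)\to C$, by induction on tensor length, by
\begin{equation}\label{eq:kappa}
\kappa(1)=1,\qquad \kappa(x\otimes t)=\sigma_x\kappa(t)-\kappa(\nabla_xt).
\end{equation}
\begin{enumerate}
\item The map $\kappa$ is a morphism of coalgebras.
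\item If $[\delta,\sigma_x]=\sigma_{dx}$ and $[d,\nabla_x]=\nabla_{dx}$ for all $x$, then $\delta\kappa=\kappa d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold in length zero. Assume them in the length of $t$, which is also that of $\nabla_xt$. Write $D^{(2)}=D\otimes\id+\id\otimes D$. Since $\sigma_x$, $\nabla_x$, $\lambda_x$ are coderivations and $\kappa\lambda_x=\sigma_x\kappa-\kappa\nabla_x$, we get
\[
\Delta\kappa(x\otimes t)
=\big(\sigma_x^{(2)}(\kappa\otimes\kappa)-(\kappa\otimes\kappa)\nabla_x^{(2)}\big)\Delta t
=(\kappa\otimes\kappa)\lambda_x^{(2)}\Delta t
=(\kappa\otimes\kappa)\Delta(x\otimes t).
\]
Counits are respected too, because a counit kills the image of any coderivation. Under the hypotheses of (ii),
\[
\delta\kappa(x\otimes t)
=\sigma_{dx}\kappa(t)-\kappa(\nabla_{dx}t)+(-1)^{|x|}\big(\sigma_x\kappa(dt)-\kappa(\nabla_x\,dt)\big)
=\kappa d(x\otimes t).\qedhere
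\]
\end{proof}

\subsection{Linearizability}\label{sec:criterion}

This subsection is not used in the rest of the paper. For an $L_\infty[1]$ $R$-algebra $V$, give $\coDer_R(S_R(V))$ the differential $[\delta,-]$. Then $\ev_1(\phi)=\phi(1)$ is a morphism of DG $R$-modules onto $V$.

\begin{theorem}\label{thm:criterion}
The algebra $V$ is $R$-linearizable if and only if there is a morphism of DG $R$-modules $\sigma\colon V\to\coDer_R(S_R(V))$ with $\sigma_x(1)=x$ for all $x\in V$.
\end{theorem}

\begin{proof}
If $F\colon(S_R(V),d)\to(S_R(V),\delta)$ is an isomorphism with linear part $\id_V$, take $\sigma_x=F\circ(x\odot-)\circ F^{-1}$. This is a cochain map because $[d,x\odot-]=dx\odot-$.

Conversely, given $\sigma$, apply Lemma~\ref{lem:kappa} with $C=(S_R(V),\delta)$ and $\nabla=0$. It shows that $F=\kappa\circ\sym$, that is,
\begin{equation}\label{eq:closed}
F(x_1\odot\cdots\odot x_n)=\frac1{n!}\sum_{\tau\in S_n}\pm\,\sigma_{x_{\tau(1)}}\cdots\sigma_{x_{\tau(n)}}(1),
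\end{equation}
is a morphism of DG $R$-coalgebras $(S_R(V),d)\to(S_R(V),\delta)$. It fixes $1$ and $V$, so it is an isomorphism of $L_\infty[1]$ $R$-algebras.
\end{proof}

\section{Kapranov \texorpdfstring{$L_\infty[1]$}{L-infinity[1]} algebras of DG Lie algebroids}

\subsection{DG Lie algebroids}

A \emph{DG Lie--Rinehart algebra} over $R$ is a DG $R$-module $L$ that is also a DG Lie algebra over $\KK$, together with an $R$-linear morphism of DG Lie algebras $\rho\colon L\to\Der_\KK(R)$ such that
\[ [x,ry]=\rho(x)(r)\,y\pm r[x,y]. \]
From now on $L$ is a DG Lie--Rinehart algebra that is projective as a graded $R$-module, and $\fg$ is its underlying DG Lie algebra over $\KK$.

This covers the sections $L=\Gamma(\cL)$ of a DG Lie algebroid, with $R=(C^\infty(\cM),Q)$. Here, as usual, graded manifolds have finite dimension and bundles have finite rank. A finite trivializing cover and a partition of unity then exhibit $\Gamma(\cL)$ as a summand of a free module.

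\subsubsection{The Atiyah class}

A \emph{connection} on $L$ is a $\KK$-bilinear map $\nabla\colon L\times L\to L$ of degree zero such that
\[ \nabla_{rx}y=r\nabla_xy,\qquad\nabla_x(ry)=\rho(x)(r)\,y\pm r\nabla_xy. \]
It is \emph{torsion-free} if $\nabla_xy-(-1)^{|x||y|}\nabla_yx=[x,y]$. To obtain one, project the trivial connection of a free module onto the summand $L$ and subtract half of the torsion. Torsion-free connections form an affine space over $\Hom^0_R(S^2_R(L),L)$.

The \emph{Atiyah cocycle} \cite{MSX} of a torsion-free connection is $\At^\nabla=\partial\nabla$:
\[ \At^\nabla(x,y)=d(\nabla_xy)-\nabla_{dx}y-(-1)^{|x|}\nabla_x\,dy. \]
It is closed, and it is symmetric and $R$-bilinear, as Theorem~\ref{thm:construction} will show again. Its class in $H^1(\Hom_R(S^2_R(L),L),\partial)$ is the \emph{Atiyah class}. Since $\At^{\nabla-f}=\At^\nabla-\partial f$, the class does not depend on $\nabla$, and it vanishes exactly when some torsion-free connection satisfies $\partial\nabla=0$.

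\subsubsection{The PBW map}

Let $A=R\otimes_\KK U(\fg)$ be the smash product algebra, in which $[x,r]=\rho(x)(r)$. The universal enveloping algebra $\cU(L)$ is the quotient of $A$ by the ideal generated by the elements $r\otimes x-1\otimes rx$. The differentials of $R$ and $L$ extend to a derivation $d$ of $\cU(L)$. All three algebras $U(\fg)$, $A$, $\cU(L)$ are filtered by the number of factors from $\fg$.

We use the classical PBW theorem in the following form \cite[Appendix~B, Theorem~2.3]{Q}: \emph{for a graded Lie algebra $\fg$ over a field of characteristic zero, the symmetrized product $S_\KK(\fg)\to U(\fg)$ is bijective and induces an algebra isomorphism $S_\KK(\fg)\cong\gr U(\fg)$.}

The next statement is the graded form of Rinehart's theorem \cite{R}. To keep the paper self-contained, we deduce it from the classical one by the familiar device of factoring an enveloping algebra along an ideal.

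\begin{proposition}\label{prop:Rinehart}
The canonical map $S_R(L)\to\gr\cU(L)$ is bijective.
\end{proposition}

\begin{proof}
Put $E=R\otimes_\KK\fg\subset A$. By the classical theorem, $\gr A=S_R(E)$. Let $s\colon S_R(E)=R\otimes_\KK S_\KK(\fg)\to A$ be the left $R$-linear extension of the symmetrized product.

The kernel $I$ of the map $\mu\colon E\to L$, $r\otimes x\mapsto rx$, is spanned by the elements $r\otimes x-1\otimes rx$. Commutators in $A$ satisfy
\[ [e,r]=\rho(\mu e)(r),\qquad [e,e']\in E,\qquad \mu[e,e']=[\mu e,\mu e'] \]
for $e,e'\in E$ and $r\in R$. Hence $I$ commutes with $R$, and $[E,I]\subset I$. It follows that $\cU(L)=A/IA$, and that symmetrized products of elements of $I$ define an $R$-linear map $j\colon S_R(I)\to A$.

By projectivity, $E=I\oplus W$ with $\mu\colon W\cong L$. The filtered map
\[ m\colon S_R(I)\otimes_RS_R(W)\to A,\qquad v\otimes w\mapsto j(v)\,s(w), \]
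induces the canonical isomorphism onto $\gr A=S_R(E)$, so it is a filtered isomorphism. Since $[I,I]\subset I$, induction on length shows that every nonempty product of elements of $I$ lies in $j(S_R^{\ge1}(I))$. Therefore $IA=m\big(S_R^{\ge1}(I)\otimes_RS_R(W)\big)$. Passing to the quotient, $s$ gives a filtered isomorphism $S_R(W)\to\cU(L)$. Under $W\cong L$, its associated graded map is the canonical one.
\end{proof}

Given a connection $\nabla$, extend $\nabla_x$ to a derivation of $T_R(L)$ acting on $R$ by $\rho(x)$. Define a left $R$-linear map $\kappa\colon T_R(L)\to\cU(L)$ by
\begin{equation}\label{eq:kappaL}
\kappa(1)=1,\qquad\kappa(x\otimes t)=x\cdot\kappa(t)-\kappa(\nabla_xt).
\end{equation}
This is well defined by induction on length. The right side is $R$-linear in $x$, and when $t$ is replaced by $rt$ the two terms containing $\rho(x)(r)$ cancel. Set
\[ \pbw^\nabla=\kappa\circ\sym\colon S_R(L)\to\cU(L). \]
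This map is the identity on $R\oplus L$. As $\sym$ commutes with $\nabla_x$, it satisfies
\[
\pbw^\nabla(\mathbf x)=\frac1n\sum_{k=1}^n\pm\Big(x_k\cdot\pbw^\nabla(\mathbf x^{\{k\}})-\pbw^\nabla(\nabla_{x_k}\mathbf x^{\{k\}})\Big),
\]
where $\mathbf x=x_1\odot\cdots\odot x_n$ and $\mathbf x^{\{k\}}$ omits $x_k$. So it is the PBW map of \cite{LSX,LS,BSSX}. It is filtered and induces the canonical map $S_R(L)\to\gr\cU(L)$. By Proposition~\ref{prop:Rinehart}, it is bijective.

\subsection{Kapranov \texorpdfstring{$L_\infty[1]$ $R$}{L-infinity[1] R}-algebras}

We first apply this construction to $\fg$, which is a DG Lie--Rinehart algebra over $\KK$ with zero anchor. Every $\KK$-bilinear product $\nabla$ of degree zero is a connection on $\fg$. Denote its PBW map by $\Psi^\nabla\colon S_\KK(\fg)\to U(\fg)$, and put
\[ \delta_\KK^\nabla=(\Psi^\nabla)^{-1}\circ d\circ\Psi^\nabla . \]

\begin{proposition}\label{prop:point}
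Let $\nabla$ and $\nabla'$ be bilinear products of degree zero on $\fg$.
\begin{enumerate}
\item The operator $\delta^\nabla_\KK$ is an $L_\infty[1]$ $\KK$-algebra structure with unary bracket $d$.
\item The map $(\Psi^{\nabla'})^{-1}\Psi^\nabla$ is an isomorphism from $\delta^\nabla_\KK$ to $\delta^{\nabla'}_\KK$ with linear part $\id$.
\item If $\partial\nabla=0$, then $\delta_\KK^\nabla=d$; that is, the structure is abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:kappa} over $\KK$, with $C=U(\fg)$ and $\sigma_x$ the left multiplication by $x$. This is a coderivation because $x$ is primitive, and $[d,\sigma_x]=\sigma_{dx}$. By part (i) of the lemma, the bijection $\Psi^\nabla$ is a coalgebra isomorphism. It fixes $1$ and $\fg$, which gives (i) and (ii). Part (ii) of the lemma gives (iii).
\end{proof}

Now let $\nabla$ be a connection on $L$, and consider the operator
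\[ \delta^\nabla=(\pbw^\nabla)^{-1}\circ d\circ\pbw^\nabla \]
on $S_R(L)$. A connection on $L$ is in particular a bilinear product on $\fg$, so $\delta^\nabla_\KK$ is defined as well.

\begin{theorem}\label{thm:construction}
Let $\nabla$ be a torsion-free connection on $L$.
\begin{enumerate}
\item The Taylor coefficients of $\delta^\nabla$ make $L$ an $L_\infty[1]$ $R$-algebra, whose underlying $L_\infty[1]$ $\KK$-algebra is $(\fg,\delta^\nabla_\KK)$.
\item Its first two brackets are $q_1=d$ and $q_2=-\At^\nabla$.
\item Any two torsion-free connections give isomorphic $L_\infty[1]$ $R$-algebras.
\end{enumerate}
\end{theorem}

These are the \emph{Kapranov $L_\infty[1]$ $R$-algebras} of $L$. The sign of $q_2$ is immaterial, since conjugation by $-\id_L$ multiplies $q_n$ by $(-1)^{n-1}$.

\begin{proof}
Let $\pi\colon S_\KK(\fg)\to S_R(L)$ and $p\colon U(\fg)\to\cU(L)$ be the natural morphisms of DG algebras. The square
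\[
\begin{tikzcd}[column sep=large]
S_\KK(\fg)\arrow[r,"\Psi^\nabla","\sim"']\arrow[d,"\pi"'] & U(\fg)\arrow[d,"p"]\\
S_R(L)\arrow[r,"\pbw^\nabla","\sim"'] & \cU(L)
\end{tikzcd}
\]
commutes, because both rows come from the same recursion \eqref{eq:kappaL}. Hence $\pi(\Psi^\nabla)^{-1}=(\pbw^\nabla)^{-1}p$. Together with $pd=dp$, this gives
\begin{equation}\label{eq:descent}
\pi\,\delta_\KK^\nabla=\delta^\nabla\pi
\qquad\text{and}\qquad
\pi\,(\Psi^{\nabla'})^{-1}\Psi^\nabla=(\pbw^{\nabla'})^{-1}\pbw^\nabla\pi
\end{equation}
for any second connection $\nabla'$ on $L$. Note also that $\pr\circ\,\pi=\pr$.

(i) By the first identity, $\delta^\nabla$ and $\delta_\KK^\nabla$ have the same Taylor coefficients $q_n$, viewed as $\KK$-multilinear maps. By Proposition~\ref{prop:point}(i), they form an $L_\infty[1]$ $\KK$-algebra with $q_1=d$. Since $\pbw^\nabla$ is $R$-linear,
\[ \delta^\nabla(r\mathbf x)=(dr)\,\mathbf x+(-1)^{|r|}r\,\delta^\nabla(\mathbf x). \]
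For $\mathbf x\in S^n_R(L)$ with $n\ge2$, the projection $\pr$ kills the first term on the right. So $q_n$ is $R$-multilinear.

(ii) As $\nabla$ is torsion-free, $\pbw^\nabla(x\odot y)=x\cdot y-\nabla_xy$. Therefore
\[ d\pbw^\nabla(x\odot y)=\pbw^\nabla\big(d(x\odot y)\big)-\At^\nabla(x,y), \]
which says that $\delta^\nabla(x\odot y)=d(x\odot y)-\At^\nabla(x,y)$.

(iii) By the second identity in \eqref{eq:descent}, the isomorphism of Proposition~\ref{prop:point}(ii) has the same Taylor coefficients as the $R$-linear map $(\pbw^{\nabla'})^{-1}\pbw^\nabla$. They are thus $R$-multilinear.
\end{proof}

\subsubsection{Linearizability over \texorpdfstring{$R$}{R}}

\begin{theorem}\label{thm:overR}
The following conditions on $L$ are equivalent.
\begin{enumerate}
\item One, and hence each, Kapranov $L_\infty[1]$ $R$-algebra of $L$ is $R$-linearizable.
\item The Atiyah class of $L$ is zero.
\item For some torsion-free connection $\nabla$, the map $\pbw^\nabla\colon(S_R(L),d)\to(\cU(L),d)$ is a cochain map.
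\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(\id,f_2,\dots)$ be an $R$-multilinear isomorphism onto $(L,d,0,\dots)$. In arity two, the morphism equation reads $q_2=\partial f_2$. So $\At^\nabla=-\partial f_2$ with $f_2\in\Hom_R^0(S_R^2(L),L)$.

(ii)$\Rightarrow$(iii). Choose a torsion-free $\nabla$ with $\partial\nabla=0$. Then $\delta^\nabla_\KK=d$ by Proposition~\ref{prop:point}(iii). By \eqref{eq:descent}, $\delta^\nabla=d$ on the image of $\pi$, which contains $S_R^{\geq1}(L)$. The same equality is clear on $R$.

(iii)$\Rightarrow$(i). For this connection $\delta^\nabla=d$, so its Kapranov algebra is abelian. All the others are isomorphic to it by Theorem~\ref{thm:construction}(iii).
\end{proof}

\subsubsection{Linearizability over \texorpdfstring{$\KK$}{K}}

\begin{theorem}\label{thm:overK}
For every torsion-free connection $\nabla$ on $L$, the map $(\Psi^0)^{-1}\Psi^\nabla$ is an isomorphism of $L_\infty[1]$ $\KK$-algebras from the Kapranov algebra of $\nabla$ onto the abelian algebra $(L,d,0,\dots)$.
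\end{theorem}

\begin{proof}
By Theorem~\ref{thm:construction}(i), the Kapranov algebra is $(\fg,\delta_\KK^\nabla)$. The zero product satisfies $\partial0=0$, so Proposition~\ref{prop:point}(ii) and (iii) apply with $\nabla'=0$.
\end{proof}

This completes the proof of Theorem~\ref{B} and answers Question~\ref{Q}. The case $\cL=T\cM$ gives the corresponding statements for the Kapranov algebra of vector fields on a DG manifold.

\begin{remark}
The linearization in Theorem~\ref{thm:overK} begins with
\[ f_1=\id,\qquad f_2(x,y)=-\tfrac12\big(\nabla_xy+(-1)^{|x||y|}\nabla_yx\big). \]
Its quadratic term is the symmetric part of $-\nabla$, which is not $R$-bilinear in general. This accounts for the difference between Theorems~\ref{thm:overR} and~\ref{thm:overK}: the zero product is always a connection on $\fg$, but it is one on $L$ only if $\rho(x)(r)\,y$ vanishes identically.
\end{remark}

\begin{thebibliography}{99}

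\bibitem{AEMM} M.~J.~H. Al-Kaabi, K. Ebrahimi-Fard, D. Manchon and H. Munthe-Kaas, \emph{Algebraic aspects of connections: from torsion, curvature, and post-Lie algebras to Gavrilov's double exponential and special polynomials}, arXiv:2205.04381.

\bibitem{B1} R. Bandiera, \emph{Formality of Kapranov's brackets in K\"ahler geometry via pre-Lie deformation theory}, Int. Math. Res. Not. (2016), no.~21, 6626--6655.

\bibitem{B2} R. Bandiera, \emph{Homotopy abelian $L_\infty$ algebras and splitting property}, Rend. Mat. Appl. (7) \textbf{37} (2016), 105--122.

\bibitem{BSSX} R. Bandiera, S. Seol, M. Sti\'enon and P. Xu, \emph{Kapranov $L_\infty[1]$ algebras}, arXiv:2509.26341.

\bibitem{G} A.~V. Gavrilov, \emph{Algebraic properties of the covariant derivative and composition of exponential maps}, Siberian Adv. Math. \textbf{16} (2006), no.~3, 54--70.

\bibitem{Kap} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

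\bibitem{LSX} C. Laurent-Gengoux, M. Sti\'enon and P. Xu, \emph{Poincar\'e--Birkhoff--Witt isomorphisms and Kapranov dg-manifolds}, Adv. Math. \textbf{387} (2021), 107792.

\bibitem{LS} H.-Y. Liao and M. Sti\'enon, \emph{Formal exponential map for graded manifolds}, Int. Math. Res. Not. (2019), no.~3, 700--730.

\bibitem{M} M. Manetti, \emph{Lie methods in deformation theory}, Springer Monographs in Mathematics, Springer, 2022.

\bibitem{MSX} R.~A. Mehta, M. Sti\'enon and P. Xu, \emph{The Atiyah class of a dg-vector bundle}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 357--362.

\bibitem{OG} J.-M. Oudom and D. Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167.

\bibitem{Q} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) \textbf{90} (1969), 205--295.

\bibitem{R} G.~S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

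\bibitem{SSX} S. Seol, M. Sti\'enon and P. Xu, \emph{Dg manifolds, formal exponential maps and homotopy Lie algebras}, Comm. Math. Phys. \textbf{391} (2022), 33--76.

\bibitem{SW} S. Seol and K. Wang, \emph{Linearisation, splitting property and homotopy algebras}, arXiv:2608.05875.

\end{thebibliography}

\end{document}
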